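# A short proof that splits reconstruction on paths is strongly NP-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaspers, Liedloff, Stein and Suchan proved that it is strongly NP-complete to decide whether given weighted vertices can be arranged in a path with a given multiset of edge splits. We give a direct reduction from 3-Partition. The construction takes two lines, and its correctness rests on one counting identity.

## 1. The theorem and previous work

Let $T$ be a tree with positive integer vertex weights. Deleting an edge leaves two components. The *split* of the edge is the smaller of their total weights. Weighted Splits Reconstruction for trees of maximum degree at most 2 is the following problem.

> **WSR₂.** Given $n$ vertices with positive integer weights and a multiset $\mathcal S$ of integers, is there a path on these vertices whose multiset of splits is $\mathcal S$?

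Goldman et al. [5] introduced splits reconstruction for trees with unit weights and proved it NP-complete. Li and Zhang [7] proved the same for maximum degree 4. The main theorem of Gaspers, Liedloff, Stein and Suchan [4] concerns weighted paths.

**Theorem 1** ([4]). *WSR₂ is strongly NP-complete.*

**The known proof.** The only previous proof I know is that of [4], described here as it appears in the arXiv version. It starts from Numerical Matching with Target Sums with all integers distinct, whose hardness is due to Hulett, Will and Woeginger [6]. The instance is rescaled and padded. It is then encoded as a two-processor scheduling problem with three families of deadlines and seven families of jobs. Five arithmetic properties and seven claims determine the shape of a feasible schedule. A second reduction turns schedules into paths.

**What is new.** Section 2 proves Theorem 1 by a single reduction from ordinary 3-Partition. We require *every* integer up to half the total weight to be a split, and we encode a number $a$ by the weight $a+1$. The only other vertices have weight 1. There is no intermediate problem, distinctness assumption, parity argument or case analysis. We never have to determine the shape of a solution, because counting vertices already gives the partition.

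Two ideas are retained from [4]: reading the path from both ends, and repeating a split to force a boundary on both sides. Packing numbers into equal windows is the standard way to use 3-Partition [3].

The proof uses one external result.

> **3-Partition** (Garey and Johnson [3, problem SP15]). The input consists of positive integers $B,a_1,\dots,a_{3m}$ with $\sum_i a_i=mB$ and $B/4<a_i<B/2$ for all $i$. Deciding whether the $a_i$ can be partitioned into $m$ triples, each of sum $B$, is NP-complete even when the input is written in unary.

The appendix is not needed for Theorem 1. It uses the same picture to answer a question on parameterized complexity left open in [4].

## 2. Proof of Theorem 1

The problem is in NP, since an ordering of the vertices is a certificate.

**Construction.** Given a unary instance of 3-Partition, put $D=B+1$ and $L=mD$. Take

- **weights:** $a_1+1,\dots,a_{3m}+1$, together with $m(B-1)$ ones;
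- **splits:** $1,2,\dots,L$, together with a second copy of each of $D,2D,\dots,(m-1)D$.

There are $n=L+m$ vertices, of total weight $(mB+3m)+m(B-1)=2L$. Every weight and split is less than $n$, so the instance can be written in unary in polynomial time.

Given an ordering of the vertices, lay them along $[0,2L]$ as consecutive intervals whose lengths are their weights. Call a point where two intervals meet a *cut*. Cuts correspond to edges, and the cut at $p$ has split $\min(p,2L-p)$. Hence the ordering is a solution if and only if the following holds.

> $(\ast)$ For each $t\in\{1,\dots,L\}$: if $D$ divides $t$, then both $t$ and $2L-t$ are cuts; otherwise exactly one of them is a cut.

(For $t=L$ the two points coincide, which is why $L$ is listed only once.)

**A path gives a partition.** By $(\ast)$, the multiples of $D$ divide the path into $2m$ *blocks* of weight $D$. For $j=1,\dots,m$, pair the $j$-th block from the left with the $j$-th block from the right.

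Each block has $B$ interior integer points, and $t\mapsto 2L-t$ matches them with those of its partner. By $(\ast)$, the two blocks together have exactly $B$ interior cuts, and so exactly $B+2$ vertices. Summing over the weights $w$ of these vertices gives

$$\sum (w-1)\;=\;2D-(B+2)\;=\;B.$$

A weight $1$ contributes nothing to this sum, and a weight $a_i+1$ contributes $a_i$. So the $m$ pairs of blocks partition the $a_i$ into groups of sum $B$. Each group is a triple because $B/4<a_i<B/2$.

**A partition gives a path.** Let $(a,b,c)$ be the $j$-th triple. Fill the $j$-th block from the left and the $j$-th block from the right as follows, reading each towards the middle of the path:

$$\text{left: }\ a+1,\ \underbrace{1,\dots,1}_{b-1},\ c+1; \qquad\qquad \text{right: }\ \underbrace{1,\dots,1}_{a},\ b+1,\ \underbrace{1,\dots,1}_{c}.$$

Each block has weight $D$, and the pair uses $B-1$ ones. So the $m$ pairs use exactly the given weights.

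Measured from the outer end of each block, the interior cuts are at $a+1,\dots,a+b$ on the left, and at $1,\dots,a$ and $a+b+1,\dots,B$ on the right. Each of $1,\dots,B$ occurs exactly once, so $(\ast)$ holds. ∎

## 3. An example and two remarks

Take $m=1$, $B=7$ and $(a,b,c)=(2,3,2)$. Folded at its middle, the path looks like this.

```
distance from end   0   1   2   3   4   5   6   7   8
left block          |     3     | 1 | 1 |     3     |
right block         | 1 | 1 |       4       | 1 | 1 |
```

Unfolded, it has weights $3,1,1,3,1,1,4,1,1$ and splits $3,4,5,8,7,6,2,1$.

**Restricted instances.** The proof shows that WSR₂ remains NP-complete when all weights and splits are less than $n$, the total weight is less than $2n$, and every positive integer up to half the total weight occurs as a split.

**Scheduling.** The intermediate problem of [4], Scheduling with Common Deadlines, asks for two processors to run given jobs from time 0, without idling, so that the completion times form a given multiset. Its strong NP-hardness also follows. Take our weights as job lengths, and take our splits and one more copy of $L$ as deadlines. The feasible schedules are exactly the pairs of halves of a path satisfying $(\ast)$, each half read towards the middle.

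## Appendix. Few distinct weights

Gaspers et al. [4] solve WSR₂ in polynomial time when the number of distinct weights is fixed. They ask whether it is fixed-parameter tractable in this parameter, and note that a more general problem is W[1]-hard [1]. I know of no earlier answer. The answer is no, unless FPT = W[1].

**Theorem 2.** *WSR₂ is W[1]-hard when parameterized by the number of distinct weights, even with unary input.*

*Proof.* In Multidimensional Subset Sum we are given vectors $u_1,\dots,u_N,z\in\mathbb Z_{\ge0}^k$ in unary. The question is whether $\sum_{i\in I}u_i=z$ for some $I\subseteq\{1,\dots,N\}$. This problem is W[1]-hard with parameter $k$ [2]. Put $U=\sum_i u_i$ and $M=k+1$. We may assume that no $u_i$ is zero and that $z\le U$ coordinatewise.

*Splits.* For each vector $u_i$, write a list $d_1,\dots,d_s$ in which each $d\in\{1,\dots,k\}$ occurs $(u_i)_d$ times. Thus $s\ge1$. The *cell* of $u_i$ is an interval divided into consecutive *gaps* of lengths $g_0,\dots,g_{4s+3}$, where

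$$g_0=g_{4s+3}=M,\qquad g_{4h}=2M+d_h\quad(1\le h\le s),$$

and all other gaps have length $2M$. A point where two gaps of the same cell meet is a *mark*. Place the cells end to end to form an interval $[0,L]$. The splits are each mark once, each boundary between cells twice, and $L$ once.

*Weights.* Define the multisets

$$\begin{aligned}C&=\{M,\,M,\,2M,\,3M,\,5M\},\\ E_d&=\{2M,\,2M,\,6M+d,\,6M+d\},\\ O_d&=\{2M,\,2M+d,\,6M,\,6M+d\}.\end{aligned}$$

Take $N$ copies of $C$. For each $d$, take $z_d$ copies of $O_d$ and $U_d-z_d$ copies of $E_d$. There are at most $2k+5$ distinct weights, and the instance can be written in unary in polynomial time.

A cell has length $6M+\sum_h(8M+d_h)$. Since $C$ sums to $12M$, and $E_d$ and $O_d$ each sum to $16M+2d$, the total weight is $2L$.

*Correctness.* Fold $[0,2L]$ at $L$. As in $(\ast)$, a weighted path of total weight $2L$ has the required splits exactly when both halves are cut at the cell boundaries, each mark is a cut of exactly one half, and there are no other cuts.

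Within a cell, call an index $p$ a *switch* if gap $p$ is an end gap, or if its two marks belong to different halves. Every choice of switches among the non-end gaps can be realized. The vertices of the two halves in this cell are:

- one of weight $g_p$ for each end gap $p$ and each non-switch $p$;
- one of weight $g_p+\dots+g_q$ for each two consecutive switches $p<q$.

Indeed, a vertex either has no mark in its interior, or its interior contains a maximal run of marks belonging to the other half.

Four or more consecutive gaps in a cell have total length at least $7M$, which exceeds every weight. Two adjacent non-end gaps have total length in $[4M,4M+k]$, which contains no weight. So in a solution, consecutive switches differ by 2, except that they may differ by 1 at either end of the cell. The switches among $1,\dots,4s+2$ are therefore exactly the even indices or exactly the odd indices.

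Both patterns give the weights $M,M$ from the end gaps, and $3M,5M$ from the first and last pairs of consecutive switches. The other weights are as follows, where $h$ ranges over $1,\dots,s$.

| Pattern | From non-switches | From the other pairs of switches |
|---|---|---|
| even | $2s+1$ copies of $2M$ | each $6M+d_h$ twice |
| odd | $s+1$ copies of $2M$, and each $2M+d_h$ | $s$ copies of $6M$, and each $6M+d_h$ |

Thus an even cell uses exactly $C,E_{d_1},\dots,E_{d_s}$, and an odd cell uses exactly $C,O_{d_1},\dots,O_{d_s}$.

Given a solution, let $I$ index the odd cells. Counting the vertices of weight $2M+d$ gives $\sum_{i\in I}(u_i)_d=z_d$ for every $d$. Conversely, suppose $\sum_{i\in I}u_i=z$. Make the cells indexed by $I$ odd and the others even. The resulting path has exactly the given weights and splits. ∎
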